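# The isoperimetric inequality for diffused surfaces by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menne and Scharrer proved an isoperimetric inequality for general varifolds. It bounds the mass of the set where the maximal density ratio is large in terms of the first variation. We give a one-page proof that uses one radial test field and Tonelli's theorem. The proof needs no covering theorem, no choice of a good radius and no iteration. It includes dimension one and improves the constant. In a separate section we strengthen the inequality from weak type to strong type by the same method.

## 1. Statement and background

Let $1\le m\le n$ be integers. Write $\alpha$ for the volume of the unit ball of $\mathbf R^m$, and $B(a,r)$ for a closed ball in $\mathbf R^n$. We identify an $m$-plane $P\in\mathbf G(n,m)$ with the orthogonal projection onto it.

An $m$-varifold $V$ in $\mathbf R^n$ is a Radon measure on $\mathbf R^n\times\mathbf G(n,m)$. No rectifiability is assumed. Its weight $\mu=\|V\|$ is its projection to $\mathbf R^n$, and its first variation is

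$$
\delta V(X)=\int \operatorname{div}_P X(y)\,dV(y,P),\qquad \operatorname{div}_PX=\operatorname{trace}(P\circ DX),
$$

for $X\in C_c^\infty(\mathbf R^n,\mathbf R^n)$. Let $\sigma=\|\delta V\|$ be the total variation measure of $\delta V$. When $\sigma$ is locally finite,

$$
\int \operatorname{div}_P X(y)\,dV(y,P)\le\int|X|\,d\sigma. \tag{1}
$$

This is the only fact about varifolds that we use. The maximal density ratio is

$$
M(x)=\sup\left\{\frac{\mu(B(a,r))}{\alpha r^m} : a\in\mathbf R^n,\ r>0,\ x\in B(a,r)\right\}.
$$

**Theorem 1.** *If $\|V\|(\mathbf R^n)<\infty$, then for every $0<d<\infty$,*

$$
\|V\|(\{M\ge d\})^{1-1/m}\le 2^{m-1}\alpha^{-1/m}\,d^{-1/m}\,\|\delta V\|(\mathbf R^n),
$$

*with the convention $0^0=0$ on the left.*

### Previous results

Theorem 1 is the main theorem of Menne and Scharrer [10, 3.5]. In place of $2^{m-1}\alpha^{-1/m}$, they have the constant $5^m3^{1/(m-1)}\alpha^{-1/m}$ for $m>1$ and the optimal constant $1/2$ for $m=1$. Their theorem contains Allard's isoperimetric inequality [1, 7.1].

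Their proof follows the strategy of Michael and Simon [11] and has five ingredients:

1. the monotonicity identity, quoted from [9];
2. a calculus lemma, adapted from [14, 18.7], which finds by contradiction a radius $t$ at which $\sigma(B(a,t))$ controls $\mu(B(a,5t))$;
3. Vitali's covering theorem;
4. an iteration lemma over the levels $d,d/3,d/9,\dots$;
5. a separate result from [9] for $m=1$.

I know of no other proof of this theorem in the literature. There are other proofs of the classical Michael–Simon inequality and its relatives.

- Cabré and Miraglio [4] give a short proof for smooth hypersurfaces. It uses a Gronwall argument and Besicovitch's covering theorem.
- For $m=2$, Simon found a very short proof that tests with two radial fields and applies Fubini's theorem. See Topping [15] and the account in [4, §1].
- Brendle [2] and Brendle–Eichmair [3] obtain constants that are sharp in codimension at most two, using the ABP method and optimal transport. Santilli [13] and Tsiamis [16] extend the sharp inequality to classes of varifolds.
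- Firester–Tsiamis [6] and De Philippis–Gennaioli–Pigati–Rindler [5] prove anisotropic versions for rectifiable varifolds, using methods from the solution of the vanishing mass conjecture.

The last two groups of papers use much heavier tools, for aims that are not pursued here.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It replaces ingredient 1 by a direct computation and removes ingredients 2–5. Its constant is smaller than that of [10] for every $m>1$, and equals $1/2$ for $m=1$.

Section 3, which is not needed for Theorem 1, proves the following strengthening. I have not found it in the literature.

**Theorem 2.** *If $m\ge2$ and $\|V\|(\mathbf R^n)<\infty$, then*

$$
\int M^{1/(m-1)}\,d\|V\|\le C_m\,\|\delta V\|(\mathbf R^n)^{m/(m-1)},
\qquad C_m=\frac{2^{m-1}}{((m-1)\alpha)^{1/(m-1)}}.
$$

Several ideas are borrowed. The lemma below is an integrated form of the classical monotonicity inequality [1], [14, §17]. Integrating such a bound and exchanging the integrals is the idea of Simon's two-dimensional proof. Splitting a Riesz potential at one radius is standard, as in Hedberg [7]. Truncating a kernel at the scale of the largest ball with too much mass is familiar from the work of Nazarov, Treil and Volberg [12]. The key observation here is (5): with uncentred balls, this truncation gives exactly the growth bound needed to exchange the integrals in every dimension.

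## 2. Proof of Theorem 1

We may assume that $\sigma(\mathbf R^n)<\infty$. Then (1) holds for every smooth field $X$ with $X$ and $DX$ bounded. To see this, apply (1) to $\chi(y/k)X(y)$, where $\chi$ is a cutoff function equal to $1$ near $0$, and let $k\to\infty$. Both sides converge by dominated convergence, since $\mu$ and $\sigma$ are finite.

**Lemma.** *For all $a\in\mathbf R^n$ and $r>0$,*

$$
\frac{m\,\mu(B(a,r))}{r^m}\le\int\frac{|y-a|\,d\sigma(y)}{\max\{r,|y-a|\}^{m}}\le\int\frac{d\sigma(y)}{\max\{r,|y-a|\}^{m-1}}. \tag{2}
$$

*Proof.* The second inequality is clear. For the first, assume $a=0$. For $s>r$ and an even integer $p\ge2$, put

$$
X(y)=(s^p+|y|^p)^{-m/p}\,y.
$$

This field is smooth, $X$ and $DX$ are bounded, and $|X(y)|\le|y|\max\{r,|y|\}^{-m}$. Since $|Py|\le|y|$,

$$
\operatorname{div}_PX(y)=m\,\frac{s^p+|y|^p-|y|^{p-2}|Py|^2}{(s^p+|y|^p)^{1+m/p}}
\ge\frac{m}{s^m}\Bigl(1+\frac{|y|^p}{s^p}\Bigr)^{-1-m/p}>0.
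$$

So the left side of (1) is at least $ms^{-m}(1+(r/s)^p)^{-1-m/p}\mu(B(0,r))$. Let $p\to\infty$, and then $s\downarrow r$. ∎

*Proof of Theorem 1.* Fix $0<c<\alpha d$. Call a ball $B(a,r)$ with $r>0$ **heavy** if $\mu(B(a,r))>cr^m$. Let $A$ be the union of all heavy balls, so that $\{M\ge d\}\subset A$. We may assume $\mu(A)>0$, and we define $R>0$ by $\mu(A)=cR^m$.

For $x\in A$, let $\rho(x)$ be the supremum of the radii of the heavy balls containing $x$. It is positive, and it is finite because $\mu$ is finite. A heavy ball stays heavy when slightly enlarged, so $A$ and the sets $\{\rho>t\}$ are open. Hence

$$
D(x,y)=\max\{\rho(x),|x-y|\}
$$

is a positive Borel function on $A\times\mathbf R^n$. We integrate $D^{1-m}$ against $\mu\times\sigma$ in both orders.

**Integration in $y$.** Fix $x\in A$, and let $B(a,r)$ be a heavy ball containing $x$. Since $|x-y|\le r+|y-a|$,

$$
\max\{r,|x-y|\}\le2\max\{r,|y-a|\}. \tag{3}
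$$

Thus (2) gives $mc\le2^{m-1}\int\max\{r,|x-y|\}^{1-m}\,d\sigma(y)$. Take a sequence of such balls with $r\to\rho(x)$. By dominated convergence,

$$
mc\le 2^{m-1}\int D(x,y)^{1-m}\,d\sigma(y). \tag{4}
$$

**Integration in $x$.** Fix $y\in\mathbf R^n$. For every $t>0$,

$$
\mu(\{x\in A: D(x,y)<t\})\le ct^m. \tag{5}
$$

Indeed, this set is contained in $B(y,t)$, which proves (5) if that ball is not heavy. If it is heavy, then each of its points has $\rho\ge t$, and the set is empty.

The set in (5) also has measure at most $\mu(A)=cR^m$. For $m>1$ we have $D^{1-m}=(m-1)\int_D^\infty t^{-m}\,dt$, and therefore

$$
\int_AD(x,y)^{1-m}\,d\mu(x)\le(m-1)\,c\int_0^\infty\frac{\min\{t,R\}^m}{t^m}\,dt=mcR. \tag{6}
$$

For $m=1$ the same bound holds, since the left side is $\mu(A)=cR$.

**Conclusion.** By (4), (6) and Tonelli's theorem,

$$
mc\,\mu(A)\le2^{m-1}\iint_{A\times\mathbf R^n} D^{1-m}\,d(\mu\times\sigma)\le2^{m-1}\,mcR\,\sigma(\mathbf R^n).
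$$

Since $R=c^{-1/m}\mu(A)^{1/m}$, it follows that

$$
\mu(\{M\ge d\})^{1-1/m}\le\mu(A)^{1-1/m}\le2^{m-1}c^{-1/m}\sigma(\mathbf R^n).
$$

Let $c\uparrow\alpha d$. ∎

## 3. A complement: the strong-type inequality

*Proof of Theorem 2.* Put $q=1/(m-1)$ and $S=\sigma(\mathbf R^n)$. We may assume $S<\infty$ and $\mu\ne0$. For $a\in\mathbf R^n$, define the measure $\nu_a$ by

$$
d\nu_a(x)=|x-a|^{-1}\,d\mu(x),\qquad\text{where } 0^{-1}=\infty.
$$

**Step 1: a weighted form of the lemma.** Write $u=|y-a|$. The first inequality in (2) says that

$$
m\,\mu(B(a,s))\le\int_{\{u>0\}}u^{1-m}\min\{s,u\}^m\,d\sigma(y)\qquad\text{for } s>0.
$$

Insert this into the identity

$$
\nu_a(B(a,r))=\int_0^\infty s^{-2}\,\mu\bigl(B(a,\min\{s,r\})\bigr)\,ds.
$$

Exchange the integrals and use $\int_0^\infty s^{-2}\min\{s,w\}^m\,ds=mq\,w^{m-1}$ with $w=\min\{r,u\}$. Since $w/u=r/\max\{r,u\}$, we obtain

$$
r^{1-m}\nu_a(B(a,r))\le q\int\max\{r,|y-a|\}^{1-m}\,d\sigma(y). \tag{7}
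$$

In particular $\nu_a(B(a,r))\le qS$ for all $r$, so $\nu_a(\mathbf R^n)\le qS$.

**Step 2: a pointwise bound.** For $\varepsilon>0$, let

$$
N_\varepsilon(x)=\sup\{r^{1-m}\nu_a(B(a,r)) : a\in\mathbf R^n,\ r\ge\varepsilon,\ x\in B(a,r)\}.
$$

This function is positive and bounded. It is lower semicontinuous, as one sees by slightly enlarging balls. Put

$$
t=\max\{\varepsilon,|x-y|\},\qquad F_y(x)=\nu_y(B(y,|x-y|)).
$$

By Tonelli's theorem, $F_y(x)$ is a Borel function of $(x,y)$. We have

$$
N_\varepsilon(x)\le2^{m-1}q\int t^{1-m}\,d\sigma(y),
\qquad
N_\varepsilon(x)\ge t^{1-m}F_y(x)\quad\text{for every }y.
$$

The first inequality follows from (7) and (3). The second follows by using the ball $B(y,t)$ in the supremum.

Multiply the first inequality by $N_\varepsilon(x)^{q-1}$, and bound this factor inside the integral by means of the second. Since $q-1\le0$ and $(1-m)q=-1$, this gives

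$$
N_\varepsilon(x)^q\le2^{m-1}q\int t^{-1}F_y(x)^{q-1}\,d\sigma(y). \tag{8}
$$

Here $F_y^{q-1}$ means $1$ if $m=2$, and $0^{q-1}=\infty$ if $m>2$.

**Step 3: integration in $x$.** For $s>0$, the set $\{F_y\le s\}$ is a union of closed balls centred at $y$, each of $\nu_y$-measure at most $s$. These balls are nested, so

$$
\nu_y(\{F_y\le s\})\le\min\{s,qS\}.
$$

For $m>2$ it follows that

$$
\int F_y^{q-1}\,d\nu_y\le(1-q)\int_0^\infty s^{q-2}\min\{s,qS\}\,ds=\frac{(qS)^q}{q}. \tag{9}
$$

For $m=2$ the resulting bound is just $\nu_y(\mathbf R^n)\le S$, which holds by Step 1.

Integrate (8) with respect to $\mu$. Using $t^{-1}d\mu(x)\le d\nu_y(x)$, Tonelli's theorem and (9), we get

$$
\int N_\varepsilon^q\,d\mu\le2^{m-1}q^qS^{1+q}.
$$

Finally, $\nu_a(B(a,r))\ge\mu(B(a,r))/r$. So as $\varepsilon\downarrow0$, the functions $N_\varepsilon$ increase to a limit that is at least $\alpha M$. Monotone convergence completes the proof. ∎

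By Chebyshev's inequality, Theorem 2 lowers the factor $2^{m-1}$ in Theorem 1 to $2^{(m-1)^2/m}(m-1)^{-1/m}$ when $m\ge2$. We do not claim that this is optimal.

Theorem 2 also yields the Michael–Simon Sobolev inequality directly, without the usual passage through level sets (for which see [8]).

**Corollary 3.** *Let $m\ge2$, and let $V$ be an $m$-varifold in $\mathbf R^n$ such that $\|\delta V\|$ is a Radon measure. Put $\theta(x)=\limsup_{r\downarrow0}\|V\|(B(x,r))/(\alpha r^m)$. Then, for $0\le f\in C_c^\infty(\mathbf R^n)$,*

$$
\int_{\{f>0\}} f^{\frac m{m-1}}\,\theta^{\frac1{m-1}}\,d\|V\|
\le C_m\left(\int f\,d\|\delta V\|+\int|P\nabla f(x)|\,dV(x,P)\right)^{\frac m{m-1}}.
$$

*Proof.* The varifold $W=fV$ has finite mass, and

$$
\delta W(X)=\delta V(fX)-\int X\cdot P\nabla f\,dV.
$$

So $\|\delta W\|(\mathbf R^n)$ is at most the expression in parentheses. By continuity of $f$, the maximal density ratio of $W$ is at least $f\theta$ on $\{f>0\}$. Apply Theorem 2 to $W$. ∎
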